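# A short proof of the weighted inequalities for parabolic fractional maximal and integral operators with time lag

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kong, Yang, Yuan and Zhu characterized the parabolic Muckenhoupt classes with time lag by the weighted boundedness of parabolic fractional maximal operators and fractional integrals. We give a short, self-contained proof of their two-weight weak-type and one-weight strong-type theorems, including the endpoint cases and arbitrary positive lags. It uses only Hölder's inequality, Vitali's covering lemma and the maximal theorem that follows from it. We also show by example that the side condition in the two-weight theorems must be imposed on $u^q$, as in the original proofs, and not on $u$, as printed.

## 1. Introduction

### The theorem

Fix $n\ge1$ and $p\in(1,\infty)$, and put $N=n+p$. Write $z=(x,t)$ and $z'=(x',t')$ for points of $\mathbb R^n\times\mathbb R$, and $|x|$ for the maximum norm. The *parabolic rectangles* are the open balls $B(z,L)$ of the metric
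$$d(z,z')=\max\{|x-x'|,\ |t-t'|^{1/p}\}.$$
They have measure $2^{n+1}L^N$. For $R=B(z,L)$ and a *lag* $\gamma\in[0,1)$, put
$$cR=B(z,cL),\qquad R^\pm(\gamma)=\{z'\in R:\ \pm(t'-t)>\gamma L^p\}.$$

Throughout,
$$1\le r\le q<\infty,\qquad \beta=\frac1r-\frac1q,\qquad \theta=1-\beta=\frac1q+\frac1{r'}.$$
The uncentered fractional maximal operator and the fractional integral are
$$M^{\gamma+}_\beta f(z)=\sup_{R:\,z\in R^-(\gamma)}\frac1{|R^+(\gamma)|^{\theta}}\int_{R^+(\gamma)}|f|,\qquad
I^{\gamma+}_\beta f(z)=\int_{t'-t>\gamma|x'-x|^p}\frac{f(z')}{d(z,z')^{N\theta}}\,dz'.$$
The centered operator $\mathcal M^{\gamma+}_\beta$ is defined like $M^{\gamma+}_\beta$, with the supremum over rectangles centered at $z$.

A *weight* is a measurable function with values in $[0,\infty)$. We identify a nonnegative function with the measure having that density, and use the conventions $1/0=\infty$ and $0\cdot\infty=0$. A pair of weights $(u,v)$ belongs to $TA^+_{r,q}(\gamma)$ if
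$$\|u\|_{L^q(R^-(\gamma))}\,\|v^{-1}\|_{L^{r'}(R^+(\gamma))}\le C|R|^\theta\quad\text{for all }R.$$
We write $\omega\in A^+_{r,q}(\gamma)$ if $(\omega,\omega)\in TA^+_{r,q}(\gamma)$. We write $w\in A_\infty^+(\gamma)$ if $w^{1/s}\in A^+_{s,s}(\gamma)$ for some $s\in(1,\infty)$.

**Theorem 1.** *Let $\gamma_0,\gamma_1,\gamma_2\in(0,1)$. Assume that $u^q\in A_\infty^+(\gamma_0)$ or that $u=v$. Let $T$ be $M_\beta^{\gamma_2+}$, or $\mathcal M_\beta^{\gamma_2+}$, or (when $r<q$) $I_\beta^{\gamma_2+}$.*

*(a) $T$ is bounded from $L^r(v^r)$ to $L^{q,\infty}(u^q)$ if and only if $(u,v)\in TA^+_{r,q}(\gamma_1)$.*

*(b) If $u=v$ and $1<r<q$, these conditions are also equivalent to the boundedness of $T$ from $L^r(v^r)$ to $L^q(u^q)$.*

This contains the main results of Kong, Yang, Yuan and Zhu [8], namely Theorems 5.8 and 5.10, together with Theorems 4.1, 4.7(i), 5.5 and 5.7. We refer throughout to the arXiv version, whose statements need two corrections.

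* The side condition is printed as $u\in A_\infty^+(\gamma)$. What is used is $u^q\in A_\infty^+(\gamma)$; see the proofs of Theorem 3.1 and Corollary 3.5 there. Section 7 shows that Theorems 4.1, 5.5 and 5.8 are false under the printed condition. The one-weight statements are unaffected.
* Definition 5.1 of [8] has a sign that makes $I_\beta^{\gamma+}$ integrate over the past. We integrate over the future, as do the proofs in [8] and the later paper [1].

### Previous proofs

Kinnunen and Saari [7] introduced these weights and treated the centered maximal operator with $u=v$ and $r=q$. Kinnunen and Myyryläinen [6] treated the uncentered operator and the endpoint. Ma, He and Yan [9] treated the centered fractional operator. Cruz-Uribe and Myyryläinen [2] proved a two-weight weak-type bound, without side condition, for a differently centered operator. All these weak-type proofs adapt the covering argument of Forzani, Martín-Reyes and Ombrosi [3].

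The only proof of Theorem 1 known to me is that of [8], which is still the source quoted in [1]. It uses an explicit construction of chains of rectangles and a five-step version of that covering argument. It then uses the parabolic reverse Hölder inequality of [6], self-improvement of the weight classes, interpolation with change of measure, and a parabolic Welland inequality.

### What is new

The contribution is the proof in Sections 2–6, which uses no result on parabolic or one-sided weights.

1. The covering argument of [3] is replaced by Vitali's lemma and a layer-cake integration of the *unweighted* Hardy–Littlewood inequality (Proposition 4). No sets of bounded overlap have to be built. This is the main new step.
2. The fractional integral is estimated directly at the given exponents (Propositions 5 and 7). The reverse Hölder inequality, self-improvement, interpolation with change of measure and Welland's inequality all disappear. We use only that the weights of balls grow geometrically.
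3. The explicit chains are replaced by equal steps along a segment and compactness (Lemma 3).

Several ingredients are borrowed. Chaining is standard in the parabolic theory [6, 7]. The modified maximal function of Section 2 comes from nonhomogeneous analysis [10]. Reducing a fractional maximal function to an ordinary one by Hölder's inequality is a known device; see [4]. Proposition 5 is in the spirit of Hedberg [5]. Section 5 adapts the reverse doubling argument of Sawyer and Wheeden [11].

The strong-type maximal inequality for $r=q$, due to [6, 7], is not part of Theorem 1. It is neither used nor reproved here.

Implicit constants may depend on $n$, $p$, the exponents, the lags and the constants in the hypotheses on the weights.

## 2. Two elementary tools

Let $\nu$ be a Borel measure, possibly infinite on some balls. A union of balls is the union of countably many of them. So Vitali's lemma gives, for any family $\mathcal F$ of balls,
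$$\nu\Big(\bigcup_{B\in\mathcal F}B\Big)\le\sup\Big\{\sum_j\nu(3B_j):\ \{B_j\}\subset\mathcal F\text{ finite and disjoint}\Big\}.\tag{1}$$
For a second measure $\mu$, put
$$M_\nu\mu(z)=\sup\Big\{\frac{\mu(B)}{\nu(3B)}:\ z\in B,\ 0<\nu(3B)<\infty\Big\},$$
with $\sup\emptyset=0$. Then, for $h\ge0$ and $1<a<\infty$,
$$\nu(\{M_\nu\mu>\lambda\})\le\frac{\mu(\mathbb R^{n+1})}\lambda,\qquad \|M_\nu(h\nu)\|_{L^a(\nu)}\lesssim\|h\|_{L^a(\nu)}.\tag{2}$$
The first inequality is immediate from (1). The second follows from it and the trivial $L^\infty$ bound by the usual Marcinkiewicz argument. For Lebesgue measure, (2) is the Hardy–Littlewood theorem.

Call $\nu$ *reverse doubling* if there is $c>1$ with $\nu(4B)\ge c\,\nu(B)$ for all balls $B$.

**Lemma 2.** *Let $\nu$ be reverse doubling, let $\kappa,\eta>0$, and let $m\in\mathbb N$. Put $X_k=\tau\,\nu(B(z,2^k))$. Then, uniformly in $z$ and $\tau\in(0,\infty)$,*
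$$\sum_{k\in\mathbb Z}\min\{1,\ X_{k+m}^{\kappa},\ X_k^{-\eta}\}\lesssim1.$$

*Proof.* The sequence $X_k$ is nondecreasing and $X_{k+2}\ge cX_k$. Hence the terms with $X_{k+m}\le1$, and those with $X_k>1$, are dominated by geometric series with first term $1$. At most $m$ terms remain. ∎

## 3. The lag does not matter

The maps
$$\phi_{z,L}(x',t')=(x+Lx',\ t+L^pt'),\qquad z\in\mathbb R^{n+1},\ L>0,$$
form a group. We denote its elements by $\phi,\psi$ and their scales by $L_\phi,L_\psi$.

A *shape* is a nonempty bounded open set. For shapes $E,F$, write $E\prec F$ if $\sup_E t<\inf_F t$. Say that $(u,v)$ satisfies $\mathcal A(E,F)$ if
$$\|u\|_{L^q(\phi E)}\,\|v^{-1}\|_{L^{r'}(\phi F)}\le C_{E,F}\,L_\phi^{N\theta}\quad\text{for all }\phi.$$
This condition passes to smaller shapes and to every pair $(\psi E,\psi F)$. The condition $TA^+_{r,q}(\gamma)$ is $\mathcal A(R^-(\gamma),R^+(\gamma))$ for any one rectangle $R$.

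Put $e=(0,1)\in\mathbb R^n\times\mathbb R$, $U_\rho^-=B(0,\rho)$ and $U_\rho^+=B(e,\rho)$. Given $\gamma\in(0,1)$, choose $\ell$ with $\gamma\ell^p<1<\ell^p$, and let $P=B(e/2,\,2^{-1/p}\ell)$. Then $0\in P^-(\gamma)$, $e\in P^+(\gamma)$ and $e\in B(0,\ell)^+(\gamma)$. So, for small $\rho$,
$$U_\rho^\pm\subset P^\pm(\gamma),\qquad U_\rho^+\subset B(z,\ell)^+(\gamma)\quad\text{for all }z\in U_\rho^-.\tag{3}$$
In particular, $TA^+_{r,q}(\gamma)$ implies $\mathcal A(U_\rho^-,U_\rho^+)$ for some $\rho>0$.

Call a locally integrable weight $w$ *forward doubling* if
$$w(\phi E)\le C_{E,F}\,w(\phi F)\quad\text{for all shapes }E\prec F\text{ and all }\phi.$$

**Lemma 3.**

*(i) If $(\omega,\omega)$ satisfies $\mathcal A(U_\rho^-,U_\rho^+)$ for some $\rho$, then $\omega^q$ is forward doubling. In particular, every weight in $A_\infty^+(\gamma)$ is forward doubling.*

*(ii) If $u^q$ is forward doubling and $(u,v)$ satisfies $\mathcal A(E_0,F_0)$ for one pair of shapes, then it satisfies $\mathcal A(E,F)$ for all $E\prec F$.*

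*(iii) Forward doubling weights are reverse doubling. In the situation of (i), if $r>1$, then $\omega^{-r'}$ is also reverse doubling.*

*Proof.* (i) Put $w=\omega^q$. Since $\omega^{-1}>0$, the hypothesis makes $w$ locally integrable. By Hölder's inequality, for every shape $E$,
$$|E|^\theta\le w(E)^{1/q}\,\|\omega^{-1}\|_{L^{r'}(E)}\quad\text{if the last factor is finite.}\tag{4}$$
If $w(\phi U_\rho^-)>0$, the hypothesis and (4) with $E=\phi U^+_{\rho/2}$ give $w(\phi U_\rho^-)\le Cw(\phi U_{\rho/2}^+)$. Otherwise this inequality is trivial. Taking $\phi=\phi_{z+(y,0),L}$, we obtain
$$w(B(z,\rho L/2))\le C\,w(B(z',\rho L/2))\quad\text{if }z'-z=(y,L^p),\ |y|\le\rho L/2.\tag{5}$$

Let $E\prec F$, $z\in\overline E$ and $z'\in F$. Write $z'-z=(y,\tau)$, so that $\tau>0$. Cut the segment from $z$ to $z'$ into $j$ equal steps $(y/j,L^p)$, where $L=(\tau/j)^{1/p}$. Since $p>1$, for large $j$ we have both $|y|/j\le\rho L/2$ and $B(z',\rho L/2)\subset F$. Apply (5) along the image of this chain under any $\phi$:
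$$w(\phi B(z,\rho L/2))\le C^j\,w(\phi F).$$
Finitely many of the balls $B(z,\rho L/2)$ cover $\overline E$, so $w$ is forward doubling.

For $w\in A_\infty^+(\gamma)$, apply this with $\omega=w^{1/s}$ and $r=q=s$.

(ii) Each point of $\overline F$ lies in a set $\psi F_0$ with $L_\psi$ so small that $E\prec\psi E_0$. Forward doubling turns $\mathcal A(\psi E_0,\psi F_0)$ into $\mathcal A(E,\psi F_0)$. Finitely many of the sets $\psi F_0$ cover $\overline F$, and $\mathcal A(E,F)$ follows.

(iii) Let $E=B(0,1)$ and $F=B(3e,1)$. Then $E\prec F$, and $E\cup F$ lies in both $4E$ and $4F$. So $\nu$ is reverse doubling if either $\nu(\phi E)\lesssim\nu(\phi F)$ for all $\phi$, or $\nu(\phi F)\lesssim\nu(\phi E)$ for all $\phi$. A forward doubling weight has the first property.

We check the second property for $\sigma=\omega^{-r'}$, and may assume $\sigma(\phi E)<\infty$. By (i), (ii) and (4), we have $0<w(\phi E)<\infty$ and
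$$w(\phi E)^{1/q}\sigma(\phi F)^{1/r'}\lesssim|\phi E|^\theta\le w(\phi E)^{1/q}\sigma(\phi E)^{1/r'}.$$
Cancel $w(\phi E)^{1/q}$. ∎

## 4. Weak type

In Sections 4 and 5 we assume:

> $(*)$ The weight $w=u^q$ is forward doubling, and $(u,v)$ satisfies $\mathcal A(E,F)$ for all $E\prec F$.

Given $\gamma\in(0,1)$, fix an integer $m$ with $\gamma2^{(m-5)p}\ge1$. For $k\in\mathbb Z$ and $f\ge0$, put
$$F_k(z)=\{z'\in B(z,2^{k+m}):\ t'-t>(8\cdot2^{k})^p\},\qquad T_kf(z)=2^{-kN\theta}\int_{F_k(z)}f.$$
Then
$$M_\beta^{\gamma+}f+\mathcal M_\beta^{\gamma+}f\lesssim\sup_kT_kf,\qquad I_\beta^{\gamma+}f\lesssim\sum_kT_kf.\tag{6}$$
Indeed, suppose $R$ has radius $L$ and $z$ is its center or lies in $R^-(\gamma)$. Then $R^+(\gamma)\subset F_k(z)$ when $2L<2^{k+m}\le4L$. Likewise, a point $z'$ in the domain of integration of $I_\beta^{\gamma+}f(z)$ has $t'-t>\gamma\,d(z,z')^p$. So it lies in $F_k(z)$ when $2^{k+m-1}\le d(z,z')<2^{k+m}$.

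Since $B(0,3)\prec F_0(0)$, assumption $(*)$ gives
$$w(B(z,3\cdot2^k))^{1/q}\,\|v^{-1}\|_{L^{r'}(F_k(z))}\lesssim2^{kN\theta}.\tag{7}$$
If $z$ is in the support of the measure $w$, then (7) forces $v>0$ almost everywhere on every $F_k(z)$. In proving norm estimates we may therefore assume
$$f\ge0,\qquad f=0\text{ on }\{v=0\},\qquad \mu:=(fv)^r\text{ has integral }1.\tag{8}$$

**Proposition 4.** *Under $(*)$ and (8), $w(\{\sup_kT_kf>\lambda\})\lesssim\lambda^{-q}$ for all $\lambda>0$.*

*Proof.* Put $s=q\theta\ge1$, so that $s'=r'\theta$. Put $V=v^{1/\theta}$ and $g=\mu^{1/s}/V$, with $g=0$ where $v=0$. (If $r=q$, then simply $s=r$, $V=v$ and $g=f$.) We have $\|gV\|_s=1$ and $f=\mu^\beta g^\theta$. By Hölder's inequality,
$$T_kf(z)\le\mu(F_k(z))^\beta\,G(z)^\theta\le G(z)^\theta,\qquad\text{where }G(z)=\sup_k2^{-kN}\int_{F_k(z)}g.\tag{9}$$
So it suffices to prove
$$w(\{G>\lambda\})\lesssim\lambda^{-s}.\tag{10}$$

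By (1), it is enough to bound $S=\sum_jw(3B_j)$ for finitely many disjoint balls $B_j=B(z_j,2^{k_j})$ such that
$$\int_{D_j}g>\lambda2^{k_jN},\qquad D_j:=F_{k_j}(z_j)\subset2^mB_j.$$
Discard the balls with $w(3B_j)=0$.

Let $J$ be any set of indices and $\Omega_J=\bigcup_{j\in J}D_j$. The Hardy–Littlewood maximal function of $g\mathbf 1_{\Omega_J}$ is $\gtrsim\lambda$ on each $B_j$ with $j\in J$. These balls are disjoint, so the unweighted case of (2) gives
$$\lambda\sum_{j\in J}|B_j|\lesssim\int_{\Omega_J}g.$$
Put
$$\alpha_j=\frac{w(3B_j)}{|B_j|},\qquad\Phi=\max_j\alpha_j\mathbf 1_{D_j}.$$
Take $J=\{j:\alpha_j>\tau\}$, so that $\Omega_J=\{\Phi>\tau\}$, and integrate over $\tau>0$. This gives
$$\lambda S\lesssim\int g\,\Phi\le\|\Phi/V\|_{s'}.$$
By (7) raised to the power $1/\theta$,
$$\|\alpha_j\mathbf 1_{D_j}/V\|_{s'}=\alpha_j\,\|v^{-1}\|_{L^{r'}(D_j)}^{1/\theta}\lesssim\alpha_j\,|B_j|\,w(3B_j)^{-1/s}=w(3B_j)^{1/s'}.$$
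Summing $s'$-th powers, or taking the maximum if $s'=\infty$, we get $\|\Phi/V\|_{s'}\lesssim S^{1/s'}$. Since $S<\infty$, it follows that $\lambda S^{1/s}\lesssim1$. This proves (10). ∎

**Proposition 5.** *Under $(*)$ and (8), if $r<q$, then $w(\{\sum_kT_kf>\lambda\})\lesssim\lambda^{-q}$ for all $\lambda>0$.*

*Proof.* By (10) and (2), the set
$$\{G^\theta>\lambda\}\cup\{M_w\mu>\lambda^q\}$$
has $w$-measure $\lesssim\lambda^{-q}$. It suffices to show that $\sum_kT_kf(z)\lesssim\lambda$ at every $z\in\operatorname{supp}w$ outside this set.

Put $X_k=\lambda^q\,w(B(z,2^k))$. Since $M_w\mu(z)\le\lambda^q$,
$$\mu(F_k(z))\le\mu(B(z,2^{k+m}))\le X_{k+m+2}.$$
Hence (9) gives $T_kf(z)\le\lambda\min\{1,X_{k+m+2}^\beta\}$. On the other hand, Hölder's inequality and (7) give
$$T_kf(z)\le2^{-kN\theta}\|v^{-1}\|_{L^{r'}(F_k(z))}\lesssim w(B(z,2^k))^{-1/q}=\lambda X_k^{-1/q}.$$
Now $\beta>0$, and $w$ is reverse doubling by Lemma 3(iii). Lemma 2 finishes the proof. ∎

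## 5. Strong type

Let $\mathcal B_k$ be the family of balls of radius $2^k$ with centers in $2^k\mathbb Z^n\times2^{kp}\mathbb Z$. Every point lies in at least one and at most $2^{n+1}$ of them. Put $\mathcal B=\bigcup_k\mathcal B_k$.

**Lemma 6.** *Let $\nu$ be reverse doubling, let $1<a<b<\infty$, and let $h\ge0$ satisfy $\|h\|_{L^a(\nu)}=1$. For $B\in\mathcal B$ with $0<\nu(3B)<\infty$, put*
$$c_B=\nu(3B)^{-1/a'}\int_Bh\,d\nu.$$
*Then $\sum_Bc_B^{\,b}\lesssim1$.*

*Proof.* Let $H=M_\nu(h\nu)$, and fix $z$ with $0<H(z)<\infty$. For $z\in B\in\mathcal B_k$, put $Y=\nu(3B)H(z)^a$. Hölder's inequality gives $c_B\le1$, and the definition of $H$ gives $c_B\le Y^{1/a}$. Therefore
$$\nu(3B)^{-1/a'}c_B^{\,b-1}\le H(z)^{a-1}\min\{Y^{(b-a)/a},\ Y^{-1/a'}\}.$$
The minimum is at most $1$, and $B(z,2^k)\subset3B\subset B(z,2^{k+2})$. So Lemma 2 with $\tau=H(z)^a$ gives
$$\sum_{B\ni z}\nu(3B)^{-1/a'}c_B^{\,b-1}\lesssim H(z)^{a-1}.$$
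This also holds, trivially, when $H(z)$ is $0$ or $\infty$. Integrate against $h\,d\nu$ and use (2):
$$\sum_Bc_B^{\,b}\lesssim\int hH^{a-1}\,d\nu\le\|H\|_{L^a(\nu)}^{a-1}\lesssim1.\qquad∎$$

**Proposition 7.** *Under $(*)$ and (8), if $1<r<q$ and $\sigma=v^{-r'}$ is reverse doubling, then $\|\sum_kT_kf\|_{L^q(w)}\lesssim1$.*

*Proof.* Put $h=fv^{r'}$, so that $f=h\sigma$ and $\|h\|_{L^r(\sigma)}=1$.

Write $B\sim B'$ if both balls belong to the same $\mathcal B_k$ and $B'$ meets $F_k(z)$ for some $z\in B$. Such a pair has the form $(\phi B(0,1),\phi B(\zeta,1))$. Here $L_\phi=2^k$, and $\zeta\in\mathbb Z^{n+1}\cap B(0,2^m+2)$ has time coordinate greater than $8^p-2>2\cdot3^p$.

There are finitely many such $\zeta$, so each ball occurs in boundedly many pairs. Moreover $B(0,3)\prec B(\zeta,3)$, so $(*)$ gives
$$w(3B)^{1/q}\,\sigma(3B')^{1/r'}\lesssim|B|^\theta.$$
In particular, if $w(3B)>0$, then both factors are positive and finite.

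Let $g\ge0$ with $\|g\|_{L^{q'}(w)}=1$. Omitting the pairs with $w(3B)=0$, which contribute nothing, we get
$$\begin{aligned}
\int g\sum_kT_kf\,dw&\lesssim\sum_{B\sim B'}|B|^{-\theta}\int_Bg\,dw\int_{B'}h\,d\sigma\\
&\lesssim\sum_{B\sim B'}\Big(w(3B)^{-1/q}\int_Bg\,dw\Big)\Big(\sigma(3B')^{-1/r'}\int_{B'}h\,d\sigma\Big).
\end{aligned}$$
Choose $b\in(r,q)$ and apply Hölder's inequality to the sum, with exponents $b'$ and $b$. Lemma 6 bounds the first factor because $q'<b'$, and the second because $r<b$. Duality completes the proof. ∎

## 6. Proof of Theorem 1

We first show that each condition in the theorem implies $\mathcal A(U_\rho^-,U_\rho^+)$ for some $\rho>0$. For $TA^+_{r,q}(\gamma_1)$ this was noted after (3). The strong-type bound implies the weak-type bound, so suppose that $T$ is of weak type.

Take $\rho$ as in (3) for $\gamma=\gamma_2$. Let $f\ge0$ be bounded and vanish outside $\phi U_\rho^+$. By (3), each of the three operators satisfies $Tf\gtrsim L_\phi^{-N\theta}\int f$ on $\phi U_\rho^-$. Hence
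$$\|u\|_{L^q(\phi U_\rho^-)}\int f\lesssim L_\phi^{N\theta}\,\|fv\|_r.$$
The supremum of $\int f$ over such $f$ with $\|fv\|_r\le1$ is $\|v^{-1}\|_{L^{r'}(\phi U_\rho^+)}$. This gives $\mathcal A(U_\rho^-,U_\rho^+)$.

Conversely, assume $\mathcal A(U_\rho^-,U_\rho^+)$. Under either hypothesis of the theorem, $u^q$ is forward doubling by Lemma 3(i). So $(*)$ holds by Lemma 3(ii). This yields every condition in the theorem:

* We have $(u,v)\in TA^+_{r,q}(\gamma_1)$, because $R^-(\gamma_1)\prec R^+(\gamma_1)$.
* The weak-type bounds follow from (6) and Propositions 4 and 5.
* If $u=v$ and $1<r<q$, then $v^{-r'}$ is reverse doubling by Lemma 3(iii). The strong-type bounds follow from (6) and Proposition 7, since $\sup_kT_kf\le\sum_kT_kf$. ∎

**Remark A (weaker hypotheses).** Part (a) needs only that $u^q$ be forward doubling. This holds, for instance, for every doubling weight. Part (b) holds for two weights if, in addition, $v^{-r'}$ is reverse doubling.

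**Remark B (zero lag).** The proof of Proposition 4 also shows, with no side condition, that $TA^+_{r,q}(0)$ implies the weak-type bound for $M_\beta^{0+}$. This is the nontrivial half of [8, Theorem 4.3].

Only the use of Vitali's lemma changes. List finitely many rectangles by decreasing time of center. Keep $R$ if $R^-(1/2)$ is disjoint from $R_j^-(1/2)$ for every $R_j$ already kept. Suppose $R$, of radius $L$, is rejected because of $R_j$, of radius $L_j$. Comparing times gives $L^p<2L_j^p$, and hence $R^-(0)\subset(5R_j)^-(0)$. Now repeat the proof with $G=M_0^{0+}g$, and with $R_j^-(1/2)$, $(5R_j)^-(0)$, $R_j^+(0)$ in place of $B_j$, $3B_j$, $D_j$.

## 7. Why the side condition must be on $u^q$

This section is not needed for the proof. Fix $\gamma\in(0,1)$, $q>1$ and $N/q<a<N$, and write $\|z\|=d(z,0)$.

Say that $u\in A_1$ if its average over each ball is at most a constant times its infimum there. This implies $u\in A_\infty^+(\gamma)$. The functions $(\varepsilon+d(\cdot,z_0))^{-a}$ are in $A_1$, uniformly in $\varepsilon>0$ and $z_0$. Indeed, such a function is comparable to a constant on $B(z,L)$ if $\varepsilon+d(z,z_0)\ge2L$. Otherwise its average and its infimum are both comparable to $L^{-a}$.

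**Example 1.** *For every $1\le r\le q$ there is a pair $(u,v)\in TA^+_{r,q}(\gamma)$ with $u\in A_1$ for which $M_\beta^{\gamma+}$ is not of weak type.*

For the integers $j>0$ with $(1-\gamma)j^p\ge2$, put
$$z_j=(2j-2,0,\dots,0,\,-2\gamma j^p-2),\qquad Z_j=B(z_j,1),\qquad\varepsilon_j=j^{-N\theta q/(aq-N)}.$$
The balls $Z_j$ are disjoint. Define
$$u=1+\sum_j(\varepsilon_j+d(\cdot,z_j))^{-a}\,\mathbf 1_{Z_j},\qquad v(z)=\exp\|z\|.$$
Then $u(Z_j)\lesssim1$ and $u^q(Z_j)\approx j^{N\theta q}$, and $u$ grows at most polynomially.

On a ball of radius at most $1$, $u$ is comparable to $1$ plus boundedly many of the $A_1$ functions above. On a larger ball its average is $\lesssim1$. Thus $u\in A_1$.

To check $TA^+_{r,q}(\gamma)$, let $R$ have radius $L$ and put $D=\inf_{R^+(\gamma)}\|z\|$. If $L\le1+D$, then
$$\sup_Ru\lesssim\exp D=\inf_{R^+(\gamma)}v,$$
which suffices. Now let $L>1+D$. If $Z_j$ meets $R^-(\gamma)$, comparing space and time coordinates gives
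$$2j-3-D\le2L,\qquad 2\gamma L^p\le2\gamma j^p+3+D^p.$$
Hence $|j-L|\lesssim1+D$ and $j\lesssim L$. Since $\theta q\ge1$, it follows that
$$u^q(R^-(\gamma))\lesssim(1+D)L^{N\theta q}.$$
Also $\|v^{-1}\|_{L^{r'}(R^+(\gamma))}\lesssim\exp(-D/2)$. So $(u,v)\in TA^+_{r,q}(\gamma)$.

Finally, $R_j=B(z_j/2,j)$ satisfies $Z_j\subset R_j^-(\gamma)$ and $B(0,1)\subset R_j^+(\gamma)$. Take $f=\mathbf 1_{B(0,1)}\in L^r(v^r)$. For large $J$, we have $M_\beta^{\gamma+}f\gtrsim J^{-N\theta}$ on $\bigcup_{j\le J}Z_j$, a set of $u^q$-measure $\gtrsim J^{N\theta q+1}$. Hence $M_\beta^{\gamma+}f\notin L^{q,\infty}(u^q)$.

This disproves Theorems 4.1 and 5.8 of [8] as printed. It also shows that, for $p>1$ and positive lag, Theorem 1.1 of [2] does not extend to the uncentered operator. That question is raised in [2, Remark 1.2].

**Example 2.** *For every $1<r<q$ there is a pair $(u,v)\in TA^+_{r,q}(\gamma)$ with $u\in A_1$ for which $I_\beta^{\gamma+}$ is not of weak type.*

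Write $\langle z\rangle=1+\|z\|$, and take $u=\langle z\rangle^{-a}$ and $v=\langle z\rangle^{-N/q}$. Let $R=B(z,L)$. If $\langle z\rangle\ge2L$, both weights are comparable to constants on $R$, and $u\le v$. Otherwise $\|u\|_{L^q(R)}\le\|u\|_q<\infty$ and $v^{-1}\lesssim L^{N/q}$ on $R$. In both cases the $TA^+_{r,q}(\gamma)$ inequality holds.

The function $f=\langle z\rangle^{-N\beta}/\log(1+\langle z\rangle)$ lies in $L^r(v^r)$, because $r>1$. For every $z$ and all large $k$, the annulus $2^k\le d(z,z')<2^{k+1}$ contributes $\gtrsim1/k$ to $I_\beta^{\gamma+}f(z)$. So $I_\beta^{\gamma+}f\equiv\infty$. This disproves Theorem 5.5 of [8] as printed.
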